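# A short proof of the corank bound for dense random regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Yu and Yu proved that the adjacency matrix of a dense random regular digraph on $n$ vertices has corank at least $k$ with probability at most $2e^{-cnk}$. We give a short, self-contained proof for all $1\le k\le n$. It quotes no result on random matrices and no enumeration formula. In particular, it reproves the exponential singularity bound of Jain, Sah and Sawhney, which the earlier proof takes as an input.

## 1. Introduction

Let $\mathcal M_{n,d}$ be the set of $n\times n$ matrices with entries in $\{0,1\}$ and all row and column sums equal to $d$. Throughout, $A$ is uniform on $\mathcal M_{n,d}$, and rank is taken over $\mathbb R$.

**Theorem** (Liang–Yu–Yu [8]). *For every $0<\lambda\le 1/2$ there is $c_\lambda>0$ such that, for all positive integers $n,d$ with $\lambda n\le d\le(1-\lambda)n$ and all $1\le k\le n$,*
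$$\mathbb P[\operatorname{rank}A\le n-k]\le 2e^{-c_\lambda nk}.$$

### Previous results

For matrices of independent random signs, Kahn, Komlós and Szemerédi [6] proved such a bound for $k=1$. Rudelson [11] proved it for $k\le c\sqrt n$, and Hunter, Kwan, Sauermann and Sawhney [4] for all $k$. Polavarapu [10] treated general independent entries.

For dense regular digraphs, Cook [1] proved a polynomial singularity bound and conjectured an exponential one. Jain, Sah and Sawhney [5] deduced this conjecture, which is the case $k=1$, from an estimate for the least singular value.

The only previous proof of the Theorem that we know is that of [8]. It imports:

- the theorem of [5];
- the square and rectangular rank bounds of [10];
- two comparisons between the regular and independent models from [7];
- the relative anticoncentration inequality of [4], which is proved there using compressions and the Brunn–Minkowski inequality.

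It then adds a random pairing of the rows, bounds on exceptional supports, a transversality lemma, a swapping argument for rows with different laws, and a recursion in $k$.

### What is new

The proof is new, and it uses none of those imported results. The only facts it quotes are Chebyshev's inequality, Fourier inversion and Newton's inequalities. It rests on two observations that we have not seen used for this problem.

1. **The column sums can be relaxed at cost $3^n$** (Lemma 1). Removing the constraints altogether, as in [8], costs $e^{O(n\log n)}$, which is affordable only for $k\ge C\log n$. We penalize violations instead. Each row then remains random in all $n$ coordinates, even given all the other rows. This makes the pairing and the support analysis unnecessary.

2. **Relative anticoncentration follows from divisibility** (Lemma 2). We compare a Bernoulli vector with $Z+qY'$, where $Z$ and $Y'$ are lazy vectors and $q$ is a prime. If this sum lies in a lattice, then $Z$ satisfies congruences modulo $q$. These congruences supply the gain previously obtained from sumset inequalities.

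With these two lemmas, the swapping argument for independent rows applies directly and gives the following statements. In both, $n$ is sufficiently large in terms of $\lambda$, and the constants depend only on $\lambda$.

**Proposition A.** *There are $k_0\ge1$ and $\kappa_1>0$ such that $\mathbb P[\operatorname{rank}A\le n-k]\le e^{-\kappa_1nk}$ for all $k_0\le k\le n$.*

**Proposition B.** *There is $\kappa_2>0$ such that $\mathbb P[\operatorname{rank}A<n]\le e^{-\kappa_2n}$.*

If both hold for $n\ge n_0$, the Theorem follows with
$$c_\lambda=\min\{\kappa_1,\ \kappa_2/k_0,\ (\log2)/n_0^2\}.$$
The last term makes the claimed bound trivial for $n<n_0$.

Sections 2–5 prove Proposition A. A reader willing to quote [5], as [8] does, can stop there. Section 6 derives Proposition B from the same lemmas. We do not recover the singular value estimate of [5].

### Borrowed ideas

The swapping argument (Lemma 3) and the split into thin and thick subspaces come from [6], as presented in [12] and [4]. Resampling two rows is due to Cook [1]. Conditioning the lazy vector to have sum zero follows [8, Lemma 6.1], and the treatment of sparse vectors in Section 6 adapts [8, Lemma 2.1]. The balancing step in Lemma 1 is classical. We prove each of these in the form we need.

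### Notation

Put
$$\sigma=\lambda/16,\qquad K=4/\sqrt\sigma,\qquad m=\lceil\lambda n/4\rceil .$$
We write $\Sigma x$ for the sum of the coordinates of $x$, and $\mathbf 1$ for the all-ones vector. A matrix $M$ has rows $M_i$ and real row space $\operatorname{row}(M)$. For a random vector $U$ in $\mathbb Z^n$, let $\widehat U(\xi)=\mathbb E\,e^{2\pi\mathrm i\langle U,\xi\rangle}$.

## 2. Two standard facts

**Fact 1** (Odlyzko [9]). *Let $U$ be a random vector over a field, with independent coordinates. Suppose that $N$ of the coordinates take no value with probability greater than $b\le1$. Then $\mathbb P[U\in W]\le b^{N-\dim W}$ for every subspace $W$.*

*Proof.* Some set of $\dim W$ coordinates determines each vector of $W$. Condition on these coordinates of $U$. At least $N-\dim W$ of the $N$ given coordinates remain, and each must take a prescribed value. ∎

**Fact 2** (Fourier comparison; cf. [2, 6]). *Let $\Lambda=W\cap\mathbb Z^n$, where $W\subseteq\mathbb R^n$ is a subspace. If $U,U'$ are random vectors in $\mathbb Z^n$ with $|\widehat U|\le\widehat{U'}$ everywhere, then*
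$$\mathbb P[U\in x+\Lambda]\le\mathbb P[U'\in\Lambda]\qquad\text{for all }x\in\mathbb Z^n.$$

*Proof.* The span of $\Lambda$ is a rational subspace of $W$, so $\Lambda=\{y\in\mathbb Z^n:Ly=0\}$ for some $n\times n$ integer matrix $L$. By Fourier inversion,
$$\mathbb P[LU=Lx]\le\int_{[0,1]^n}|\widehat U(L^{\mathsf T}\xi)|\,d\xi\le\int_{[0,1]^n}\widehat{U'}(L^{\mathsf T}\xi)\,d\xi=\mathbb P[LU'=0].\qquad∎$$

## 3. Relaxing the column sums

Let $\Omega$ be the set of $n\times n$ matrices with entries in $\{0,1\}$ and all row sums equal to $d$. Let $B$ be a random element of $\Omega$ with
$$\mathbb P[B=M]\ \propto\ 2^{-\sum_j|c_j(M)-d|},$$
where $c_j(M)$ is the $j$-th column sum of $M$.

To describe the rows of $B$, let $\varnothing\ne T\subseteq[n]$. Suppose $X'\in\{0,1\}^n$ has independent coordinates, which are deterministic outside $T$ and have variance at least $\sigma$ on $T$. Let $h$ be a most likely value of $\Sigma X'$. We call $X'$ conditioned on $\Sigma X'=h$ a **$T$-slice vector**.

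**Lemma 1.**

(a) *$\mathbb P[A\in\mathcal E]\le3^n\,\mathbb P[B\in\mathcal E]$ for every set $\mathcal E$ of matrices.*

(b) *Conditional on all the other rows, each row of $B$ is an $[n]$-slice vector.*

*Proof.* (a) Let $F(c)$ be the number of matrices in $\Omega$ with column sums $c=(c_1,\dots,c_n)$, where $\Sigma c=nd$. We claim that $F(c)\le F(d\mathbf 1)=|\mathcal M_{n,d}|$.

If $c\ne d\mathbf 1$, choose $a,b$ with $c_a>d>c_b$. Fix all columns other than $a$ and $b$, with their prescribed sums. The row sums then determine the vector sum of columns $a$ and $b$. We may assume this vector lies in $\{0,1,2\}^n$, since otherwise there is no completion at all. If it has $r$ entries equal to $1$, the number of completions with column sums $c_a,c_b$ is
$$\binom r{(r+c_a-c_b)/2}.$$
Since $c_a-c_b\ge2$, this number does not decrease when $(c_a,c_b)$ is replaced by $(c_a-1,c_b+1)$. Summing over the other columns and iterating proves the claim.

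The total weight of $\Omega$ is therefore at most
$$|\mathcal M_{n,d}|\Big(\sum_{z\in\mathbb Z}2^{-|z|}\Big)^n=3^n|\mathcal M_{n,d}|.$$
Each matrix in $\mathcal M_{n,d}$ has weight $1$, and (a) follows.

(b) Fix the other rows. Changing an entry of the remaining row from $0$ to $1$ changes the corresponding term $|c_j-d|$ by exactly one. So there are $w_j\in\{\frac12,2\}$ such that the row takes each value $x\in\{0,1\}^n$ with $\Sigma x=d$ with probability proportional to $\prod_jw_j^{x_j}$.

For any $t>0$, this is the law of $X'$ given $\Sigma X'=d$, where the $X'_j$ are independent Bernoulli variables with odds $tw_j$. Moreover, $\mathbb P[\Sigma X'=r]$ is proportional to $e_rt^r$, where $e_r$ is the $r$-th elementary symmetric polynomial in $w_1,\dots,w_n$.

Take $t=e_d/e_{d+1}$. Newton's inequalities [3, §2.22] give $e_r^2\ge e_{r-1}e_{r+1}$. Thus $e_rt^r$ is log-concave in $r$ and takes equal values at $d$ and $d+1$. Hence $d$ is a most likely value of $\Sigma X'$.

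It remains to bound the variances. The quantity
$$(d+1)e_{d+1}=\sum_{|S|=d}\Big(\prod_{j\in S}w_j\Big)\sum_{j\notin S}w_j$$
is within a factor $2$ of $(n-d)e_d$. So $t$ is within a factor $2$ of $\frac{d+1}{n-d}\in[\lambda,1/\lambda]$, and all the odds lie in $[\lambda/4,4/\lambda]$. A Bernoulli variable with odds $o$ in this interval has variance
$$\frac{o}{(1+o)^2}\ge\frac14\min(o,1/o)\ge\sigma.\qquad∎$$

For a subspace $V\subseteq\mathbb R^n$, let $\beta(V)$ be the maximum of $\mathbb P[B_i\in V\mid (B_j)_{j\ne i}]$ over all $i$ and all values of the other rows. By averaging, the same upper bound holds when only some of the other rows are given. Exposing rows one at a time, we obtain for every $J\subseteq[n]$
$$\mathbb P\big[B_i\in V\text{ for all }i\in J\ \big|\ (B_j)_{j\notin J}\big]\le\beta(V)^{|J|}.\tag{1}$$

## 4. Anticoncentration from divisibility

For $0<\alpha\le1$, an **$\alpha$-lazy** variable equals $1$ and $-1$ with probability $\alpha/4$ each, and equals $0$ otherwise. Its Fourier transform is $1-\alpha\sin^2\pi t\ge0$.

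Fix a prime $q$. For nonempty $T\subseteq[n]$, let $Z_T$ and $Y'_T$ be independent random vectors with independent coordinates, both zero outside $T$. On $T$, the coordinates of $Z_T$ are $\sigma$-lazy and those of $Y_T'$ are $(\sigma/q^2)$-lazy. Let $Y_T$ be $Y_T'$ conditioned on $\Sigma Y'_T=0$.

For a subspace $V\subseteq\mathbb R^n$, put
$$\Lambda_V=V\cap\mathbf 1^\perp\cap\mathbb Z^n .$$
A bar denotes reduction modulo $q$. The lattice $\Lambda_V$ is generated by at most $\dim(V\cap\mathbf 1^\perp)$ vectors. Hence $\overline{\Lambda}_V$ is a subspace of $\mathbb F_q^n$ with
$$\dim\overline\Lambda_V\le\dim(V\cap\mathbf 1^\perp).\tag{2}$$

**Lemma 2.** *For every $T$-slice vector $X$ and every subspace $V\subseteq\mathbb R^n$,*
$$\mathbb P[X\in V]\le Kq\cdot\mathbb P[\overline Z_T\in\overline\Lambda_V]\cdot\mathbb P[Y_T\in V].$$

*Proof.* We drop the subscripts $T$ and $V$. Let $X'$ and $h$ be as in the definition of $X$.

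The Fourier transform of a Bernoulli variable of variance $v\ge\sigma$ has modulus
$$\sqrt{1-4v\sin^2\pi t}\ \le\ (1-\sigma\sin^2\pi t)^2\ \le\ (1-\sigma\sin^2\pi t)\Big(1-\frac\sigma{q^2}\sin^2\pi qt\Big).$$
Here we used $\sqrt{1-4y}\le1-2y\le(1-y)^2$ and $|\sin q\theta|\le q|\sin\theta|$. Multiplying over the coordinates in $T$ shows that $|\widehat{X'}|$ is at most the Fourier transform of $Z+qY'$. We claim that for every $x\in\mathbb Z^n$,
$$\mathbb P[X'\in x+\Lambda]\ \le\ \mathbb P[Z+qY'\in\Lambda]\ \le\ \mathbb P[\overline Z\in\overline\Lambda]\;\mathbb P[Y'\in\Lambda].\tag{3}$$

The first inequality is Fact 2. For the second, condition on $Z$ and consider the set $\{y\in\mathbb Z^n:Z+qy\in\Lambda\}$. It is empty unless $\overline Z\in\overline\Lambda$. If it is nonempty, it is a coset of $\Lambda$, because $q(y-y')\in\Lambda$ implies $y-y'\in\Lambda$. By Fact 2 with $U=U'=Y'$, the vector $Y'$ lies in this coset with probability at most $\mathbb P[Y'\in\Lambda]$. This proves (3).

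The integer points of $V$ with coordinate sum $h$, if there are any, form a coset of $\Lambda$. So (3) gives
$$\mathbb P[\Sigma X'=h]\;\mathbb P[X\in V]\le\mathbb P[\overline Z\in\overline\Lambda]\;\mathbb P[\Sigma Y'=0]\;\mathbb P[Y\in V].$$

Let $N=|T|$. The variance of $\Sigma X'$ is at most $N/4$. By Chebyshev's inequality, $\Sigma X'$ is within $\sqrt N$ of its mean with probability at least $3/4$. This range contains at most $3\sqrt N$ integers, so $\mathbb P[\Sigma X'=h]\ge1/(4\sqrt N)$. On the other hand,
$$\mathbb P[\Sigma Y'=0]=\int_{-1/2}^{1/2}\Big(1-\frac{\sigma}{q^2}\sin^2\pi t\Big)^Ndt\le\int_{\mathbb R}e^{-4\sigma Nt^2/q^2}dt\le\frac q{\sqrt{\sigma N}} .$$
Thus $\mathbb P[\Sigma Y'=0]\le Kq\,\mathbb P[\Sigma X'=h]$, and the lemma follows. ∎

Lemmas 1(b) and 2 together give
$$\beta(V)\le Kq\cdot\mathbb P[\overline Z_{[n]}\in\overline\Lambda_V]\cdot\mathbb P[Y_{[n]}\in V].\tag{4}$$

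We also need to know that $Y_T$ avoids small subspaces. By Fact 2, zero is a most likely value of $\Sigma Y_T'$, so it has probability at least $1/(2n+1)$. Applying Fact 1 to $Y_T'$ with $b=e^{-\sigma/(2q^2)}$, we get
$$\mathbb P[Y_T\in W]\le\varepsilon_q:=(2n+1)e^{-\sigma\lambda n/(8q^2)}\qquad\text{if }|T|\ge\lambda n/2\text{ and }\dim W<m.\tag{5}$$

## 5. Swapping, and the proof of Proposition A

**Lemma 3.** *Let $|T|\ge\lambda n/2$ and $\eta>0$. Let $\mathcal V$ be a finite family of subspaces of $\mathbb R^n$, each satisfying*
$$\mathbb P[Y_T\in V]\ge2\varepsilon_q\qquad\text{and}\qquad\beta(V)\le\eta\,\mathbb P[Y_T\in V].$$
*Then $\mathbb P[\operatorname{row}(B)\in\mathcal V]\le2^n(2\eta)^m$.*

*Proof.* Let $Y^1,\dots,Y^m$ be independent copies of $Y_T$, independent of $B$. For $J\subseteq[n]$ with $|J|=m$, let $V_J$ be the span of $Y^1,\dots,Y^m$ and the rows $B_i$ with $i\notin J$.

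Fix $V\in\mathcal V$ and put $\rho=\mathbb P[Y_T\in V]$. By (5), given its predecessors, each $Y^j$ lies in $V$ but outside their span with probability at least $\rho-\varepsilon_q\ge\rho/2$. So $Y^1,\dots,Y^m$ are linearly independent vectors of $V$ with probability at least $(\rho/2)^m$.

If this happens and $\operatorname{row}(B)=V$, we can extend these vectors to a basis of $V$ using at most $n-m$ rows of $B$. Then for some $J$ of size $m$ we have $V_J=V$ and $B_i\in V$ for all $i\in J$. By independence and (1),
$$(\rho/2)^m\,\mathbb P[\operatorname{row}(B)=V]\le\sum_{|J|=m}\mathbb P[V_J=V]\,(\eta\rho)^m .$$
Cancel $\rho^m$ and sum over $V\in\mathcal V$. For each $J$ the events $\{V_J=V\}$ are disjoint, and there are at most $2^n$ sets $J$. ∎

**Proof of Proposition A.** Take $q=2$. Consider the row spaces $V$ of matrices in $\Omega$ of rank at most $n-k$. By (2) and Fact 1 over $\mathbb F_2$,
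$$\mathbb P[\overline Z_{[n]}\in\overline\Lambda_V]\le(1-\sigma/2)^k\le e^{-\sigma k/2}.$$
Choose $k_0$ so that $4K\le e^{\sigma k_0/4}$. For $k\ge k_0$, (4) then gives
$$\beta(V)\le\tfrac12e^{-\sigma k/4}\;\mathbb P[Y_{[n]}\in V].\tag{6}$$
Call $V$ *thick* if $\mathbb P[Y_{[n]}\in V]\ge2\varepsilon_2$, and *thin* otherwise. By Lemma 3, $\operatorname{row}(B)$ is one of the thick spaces with probability at most $2^ne^{-\sigma km/4}$.

If $\operatorname{row}(B)$ is one of the thin spaces, then some $n-k$ rows span it and the other $k$ rows lie in it. By (6), every thin space has $\beta(V)\le2\varepsilon_2$. Take a union bound over the set of spanning rows, condition on those rows, and apply (1). This bounds the probability by $2^n(2\varepsilon_2)^k$.

For large $n$ we have $2\varepsilon_2\le e^{-\sigma\lambda n/64}$. By Lemma 1(a),
$$\mathbb P[\operatorname{rank}A\le n-k]\le6^n\big(e^{-\sigma\lambda nk/16}+e^{-\sigma\lambda nk/64}\big)\le e^{-\sigma\lambda nk/128},$$
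provided also that $k_0\ge128\log(12)/(\sigma\lambda)$. ∎

## 6. Proof of Proposition B

For $k=1$, we overcome the loss in Lemma 1(a) by taking $q$ large. Two kinds of row space escape this argument. We treat them directly in the regular model, using the following observations. Both also hold for columns.

**Far rows.** Call two rows of $A$ *far* if their Hamming distance is at least $\lambda n/2$. Every column has at least $\lambda n$ zeros and at least $\lambda n$ ones. So the distances from a given row to all the rows sum to at least $\lambda n^2$. Consequently, every row is at distance at least $\lambda n$ from some row, and is far from at least $\lambda n/2$ rows.

**Resampling two rows.** Condition on all rows except $A_i$ and $A_j$. The column sums determine $A_i+A_j$, and hence the set $T$ on which these two rows differ. The row $A_i$ is determined outside $T$, and on $T$ it is uniform among the vectors with $|T|/2$ ones. If the two rows are far, then $A_i$ is a $T$-slice vector with $|T|\ge\lambda n/2$, and it is uniform on $\binom{|T|}{|T|/2}\ge2^{\lambda n/4}$ values.

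Choose a prime $q$ and then a positive integer $s$, both depending only on $\lambda$, such that
$$(4K/q)^{\lambda/4}\le\frac1{24},\qquad\big(1-\sigma\sin^2(\pi/q)\big)^s\le q^{-2}.$$
Put
$$\rho(V)=\max_{|T|\ge\lambda n/2}\mathbb P[Y_T\in V],$$
and let $\overline\Lambda_V^\perp$ be the orthogonal complement of $\overline\Lambda_V$ in $\mathbb F_q^n$. We split the event that $A$ is singular into three cases according to $V=\operatorname{row}(A)$.

### Case 1: $\rho(V)<2\varepsilon_q$

Take $u\ne0$ with $u^{\mathsf T}A=0$. Since $\mathbf 1^{\mathsf T}A\ne0$, there are $a,b$ with $u_a\ne u_b$.

We claim that $u_i\ne u_j$ for some far pair of rows $i,j$. If rows $a$ and $b$ are far, there is nothing to prove. Otherwise, take a row $l$ at distance at least $\lambda n$ from row $a$. It is far from both $a$ and $b$, and $u_l$ differs from one of $u_a,u_b$.

For such a pair $i,j$, let $V'$ be the span of $A_i+A_j$ and the other $n-2$ rows. The identity
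$$(u_j-u_i)A_i=u_j(A_i+A_j)+\sum_{l\ne i,j}u_lA_l$$
shows that $A_i\in V'$, and hence $V'=V$.

Now fix $i,j$ and condition on the other rows. This determines $V'$, and whether the pair is far. If the pair is far and $\rho(V')<2\varepsilon_q$, then Lemma 2 bounds the conditional probability of $A_i\in V'$ by $2Kq\,\varepsilon_q$. So Case 1 has probability at most $2Kq\,n^2\varepsilon_q$.

### Case 2: $\overline\Lambda_V^\perp$ contains a nonzero vector with at most $s$ nonzero coordinates

Let $v$ be such a vector, let $S$ be its support, and let $i\in S$. The difference of any two rows of $A$ lies in $\Lambda_V$, so $Av$ is a multiple of $\mathbf 1$ over $\mathbb F_q$. Thus column $i$ lies in the $\mathbb F_q$-span of $\mathbf 1$ and the columns indexed by $S\setminus\{i\}$. This span has at most $q^s$ elements. For large $n$ we have $\lambda n/2>s$, so some column $j\notin S$ is far from column $i$.

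Now fix $S,i,j$ and condition on all columns except $i$ and $j$. This determines the span, and whether the two columns are far. If they are, column $i$ is uniform on at least $2^{\lambda n/4}$ vectors in $\{0,1\}^n$, and these are distinct modulo $q$. There are at most $n^{s+2}$ choices of $(S,i,j)$. So Case 2 has probability at most $n^{s+2}q^s2^{-\lambda n/4}$.

### Case 3: all other row spaces of singular matrices in $\mathcal M_{n,d}$

We have $\dim V\le n-1$, and $V\not\subseteq\mathbf 1^\perp$ because the rows have sum $d>0$. By (2), $|\overline\Lambda_V^\perp|\ge q^2$. Every nonzero $v\in\overline\Lambda_V^\perp$ has more than $s$ nonzero coordinates. Fourier inversion over $\mathbb F_q$ and the choice of $s$ give
$$\mathbb P[\overline Z_{[n]}\in\overline\Lambda_V]=\frac1{|\overline\Lambda_V^\perp|}\sum_{v\in\overline\Lambda_V^\perp}\ \prod_{j=1}^n\Big(1-\sigma\sin^2\frac{\pi v_j}q\Big)\le\frac2{q^2}.$$
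By (4), $\beta(V)\le(2K/q)\,\rho(V)$. Also $\rho(V)\ge2\varepsilon_q$, since we are not in Case 1.

Divide these spaces into at most $2^n$ families according to a set $T$ that attains the maximum in $\rho(V)$. Lemma 3 applies to each family with $\eta=2K/q$. By Lemma 1(a) and the choice of $q$, Case 3 has probability at most
$$3^n\cdot2^n\cdot2^n(4K/q)^m\le2^{-n}.$$

### Conclusion

Adding the three cases,
$$\mathbb P[\operatorname{rank}A<n]\le2Kq\,n^2\varepsilon_q+n^{s+2}q^s2^{-\lambda n/4}+2^{-n}.$$
Since $q$ and $s$ depend only on $\lambda$, each term is exponentially small in $n$. This proves Proposition B and completes the proof of the Theorem. ∎
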